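\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcounter{hypA}
\newenvironment{hypA}{\refstepcounter{hypA}\begin{itemize}\item[{\bf A\arabic{hypA}}]}{\end{itemize}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\EM}{\mathrm{R}}
\newcommand{\bS}{\bar{\mathrm{S}}}
\newcommand{\nm}{\mathsf{n}}
\newcommand{\ct}{\mathsf{c}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Global convergence of online Expectation Maximization in linear Gaussian state-space models}
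\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Convergence theorems for online Expectation Maximization (EM) in hidden Markov models place the limit among the stationary points of the limiting log-likelihood. They do not say whether the law of the data is recovered. We study this question for linear Gaussian state-space models of any dimension, with a free noise covariance and at least as many states as the data require. Every local maximum of the limiting log-likelihood is shown to be global, and every other stationary point reduces to a model with too few states. The main tool is a dimension-free bound on the prediction error in terms of the gradient. We also show that the boundary of the parameter set cannot trap a slightly perturbed EM. Consequently, a Block Online EM algorithm with arbitrarily small random perturbations converges almost surely to the true law from every initial value. No compactness, strong mixing or signal-to-noise condition is needed. Rates of convergence are given, together with results on the unperturbed algorithm.
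\end{abstract}

\section{Introduction}

A hidden Markov model (HMM) explains a sequence of observations by an unobserved Markov chain. Its parameters are commonly fitted by the EM algorithm \cite{dlr}. Versions suited to data streams were proposed in \cite{cm} for independent data and in \cite{md,cappe} for HMM. Le Corff and Fort \cite{lcf} introduced the Block Online EM (BOEM) algorithm, which performs one EM iteration on each of a sequence of growing blocks. For a compact parameter set and a strongly mixing chain, they proved convergence to the stationary points of the limiting log-likelihood $\ell$. Results of the same nature hold for recursive maximum likelihood \cite{tadic}.

The true parameter is one of these stationary points, but there are others. Whether EM finds the truth is therefore a separate question. The answer is positive for balanced mixtures of two Gaussians with known covariance \cite{xhm,dtz}. It is negative for three components, because of spurious local maxima \cite{jin}. For HMM, the guarantees known to us require an initial value close to the truth \cite{ybw}.

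We treat the question for linear Gaussian state-space models. Together with finite chains, they form the main class of HMM with an explicit E-step \cite{ss,gn}, and they provide the first numerical example of \cite{lcf}. The dimensions, the poles and the signal-to-noise ratio are arbitrary. We require that the model has at least as many states as the data need, and that the covariance between the state noise and the observation noise is estimated. The results are the following.
\begin{enumerate}[i)]
\item Every local maximum of $\ell$ gives the true law. So does every stationary point that cannot be reduced to a model with too few states (Theorem~\ref{th:landscape}).
\item A BOEM algorithm which also tries a random perturbation of each update, of arbitrarily small radius, converges almost surely to the true law from every initial value (Theorem~\ref{th:online}). An upper bound on the true number of states is enough.
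\item When the true number of states is used, the limiting EM algorithm, with a change of latent variables that preserves the law, converges geometrically from every model that beats all smaller models. The online algorithm attains the rate of \cite{lcf} up to a factor $k^\delta$ (Theorems~\ref{th:linear} and \ref{th:rate}).
\item Under a rank condition typical of dynamic factor models, almost every relatively compact orbit of the unmodified limiting EM algorithm converges to the truth (Theorem~\ref{th:limiting}).
\end{enumerate}

For scalar observations, the absence of spurious maxima is a theorem of \AA str\"om and S\"oderstr\"om \cite{as}. Its proof commutes scalar transfer functions. Multivariate moving averages are treated in \cite{stoica}, and gradient descent for input-driven systems in \cite{hmr}, under a condition on the poles. We know of no such result for the likelihood of general multivariate state-space models.

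The closest ideas come from control theory. The optimal projection equations \cite{bh} identify the minimal, full-order stationary points of a quadratic estimation cost with the Kalman filter. The analogue for linear quadratic Gaussian control is in \cite{tzl}, and non-minimal saddle points are studied in \cite{tzl,zsfl}. The first part of Theorem~\ref{th:landscape} is the counterpart of these results for the likelihood. A gradient dominance inequality for filters is proved in \cite{umen}, in terms of their correlation with the true hidden state. In Proposition~\ref{prop:key} that role is played by a singular value of the fitted predictor. Moving a redundant state at no cost is a device known from neural networks \cite{fa}. The identification of boundary points with smaller models is classical in rational approximation \cite{bco}.

Two things are not proved. We do not show that the unmodified EM algorithm stays away from the boundary of the parameter set. We also give no bound on the time that the perturbed algorithm needs to reach the region of geometric convergence.

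The algorithm is described in Section~\ref{sec:algo}. Convergence is studied in Section~\ref{sec:conv} and rates in Section~\ref{sec:rate}. Section~\ref{sec:proofs} contains the proofs, which use three lemmas from Appendix~\ref{sec:tech}.

\section{The perturbed Block Online EM algorithm}
\label{sec:algo}

\subsection{Notations and model assumptions}

The transpose of $M$ is $M'$. A matrix is \emph{stable} if its spectral radius is less than one. For a random vector $V$ we write $\|V\|_2=(\E|V|^2)^{1/2}$. The model has states in $\Rset^n$ and observations in $\Rset^p$:
\begin{equation}
\label{eq:model}
\begin{pmatrix}X_{t+1}\\ Y_t\end{pmatrix}=BX_t+W_t,\qquad B=\begin{pmatrix}A\\ C\end{pmatrix},\qquad W_t\ \text{i.i.d. }\mathcal N(0,\Pi).
\end{equation}
It is an HMM with hidden state $(X_t,X_{t+1})$. The parameter set $\Theta$ consists of all $\theta=(A,C,\Pi)$ with $A$ stable and $\Pi\succ0$. Under the stationary law, the covariance of $(X_{t+1},Y_t,X_t)$ is written
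\[
Z(\theta)=\begin{pmatrix}P&N&AP\\ N'&\Lambda&CP\\ PA'&PC'&P\end{pmatrix}.
\]
The spectral density of the observations is positive definite. It depends only on $s=(A,C,N,\Lambda)$:
\begin{equation}
\label{eq:spectrum}
\Phi_s(\omega)=\Lambda+C(e^{i\omega}I-A)^{-1}N+N'(e^{-i\omega}I-A')^{-1}C'.
\end{equation}
We also denote it by $\Phi_\theta$. The noise covariance is $\Pi=\Pi_s(P)$, where
\[
\Pi_s(P)=\begin{pmatrix}P-APA'&N-APC'\\ N'-CPA'&\Lambda-CPC'\end{pmatrix}.
\]
The \emph{degree} $\deg\theta$ is the smallest state dimension of a model with spectral density $\Phi_\theta$. We use three classical facts.
\begin{enumerate}[(F1)]
\item \emph{Positive real lemma} \cite{rantzer}. If $A$ is stable and $\Phi_s(\omega)\succ0$ for all $\omega$, then $\Pi_s(P)\succ0$ for some $P\succ0$. No minimality is required.
\item \emph{Kalman filter} \cite{am}. For $\theta\in\Theta$, the equations
\[
\Omega=C\Sigma C'+\Pi_{22},\qquad G\Omega=A\Sigma C'+\Pi_{12},\qquad \Sigma=A\Sigma A'+\Pi_{11}-G\Omega G'
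\]
have a unique solution with $\Sigma$ symmetric and $F=A-GC$ stable. It satisfies $0\prec\Sigma\preceq P$. Under $\theta$, the best predictor of $Y_t$ from the past is $\sum_{j\ge0}CF^jGY_{t-1-j}$, with error covariance $\Omega$.
\item \emph{Stochastic realization} \cite{lp}. The degree equals the McMillan degree of $C(zI-A)^{-1}N$, and also that of $C(zI-F)^{-1}G$.
\end{enumerate}

The complete data statistic is a symmetric matrix $S$, partitioned as $Z(\theta)$. The intermediate quantity of the EM algorithm is
\[
q(\theta,S)=-\tfrac12\log\det\Pi-\tfrac12\tr\big(\Pi^{-1}[I,-B]\,S\,[I,-B]'\big).
\]
For $S\succ0$, its maximizer $\bar\theta(S)$ over all $(B,\Pi)$ is given by the regression of the first two blocks on the third.

Many parameters give the same law, and we use this freedom twice. First, a change of basis makes $P=I$. Such parameters are identified with the points of the open set $\cS=\{s:\Pi_s(I)\succ0\}$. The M-step followed by this change of basis is
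\[
\nm(S)=\big(S_{33}^{-1/2}S_{13}S_{33}^{-1/2},\ S_{23}S_{33}^{-1/2},\ S_{33}^{-1/2}S_{12},\ S_{22}\big).
\]
This is exact when $S_{11}=S_{33}$. On a block of data these two matrices differ only by an edge term.

Second, let $\cT$ be the set of $s$ such that $A$ is stable, $(A,N,C)$ is minimal and $\Phi_s\succ0$. For $s\in\cT$, the convex set $\{P:\Pi_s(P)\succ0\}$ is nonempty by (F1). It is bounded, because its elements satisfy $P\succeq0$ and $CA^jP(CA^j)'\preceq\Lambda$ for all $j$. The strictly concave function $\log\det\Pi_s(P)$ thus has a unique maximizer. The \emph{centered} parameter $\ct(s)\in\cS$ is obtained by choosing this $P$ and replacing $X_t$ by $P^{-1/2}X_t$. The map $\ct$ preserves the law of the observations. It is continuous by the implicit function theorem.

\subsection{The algorithm}

Fix a radius $\eta>0$, an initial value $s_0\in\cS$ and integers $\{\tau_k\}_{k\ge1}$. Set
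\[
\Theta_b=\{\theta\in\Theta:\ b^{-1}I\preceq Z(\theta)\preceq bI\},\qquad b_k=b_0+\log k,
\]
where $b_0\ge2$ is such that $s_0\in\Theta_{b_0}$. A point $s$ is \emph{admissible} at step $k$ if $s\in\cS\cap\Theta_{b_k}$. These sets exhaust $\cS$. Let $\{U_k\}$ be i.i.d., uniform on the unit ball of the space of quadruples $s$, and independent of the data.

The $k$-th block consists of two halves of $\tau_k$ observations each. On each half, the first state is given the law $\mathcal N(0,\Sigma)$, so that the Kalman filter is time invariant.
\begin{enumerate}[i)]
\item On the first half, compute the average $\widehat S_k(s_{k-1})$ of the smoothed second moments of $(X_{t+1},Y_t,X_t)$ under $s_{k-1}$. Set $\hat s_k=\nm(\widehat S_k(s_{k-1}))$.
\item On the second half, compute the normalized log-likelihood $\hat\ell_k$ of the admissible points among
\[
s_{k-1},\qquad \hat s_k,\qquad \hat s_k+\eta U_k .
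\]
Let $s$ be the best of them.
\item Set $s_k=\ct(s)$ if $s\in\cT$ and $\ct(s)$ is admissible. Otherwise set $s_k=s$.
\end{enumerate}
Step i) is the BOEM update of \cite{lcf}. It can be computed by forward recursions \cite{ek}, so no observation is stored. Step ii) is a local random search in the sense of \cite{sw}. Step iii) is needed only for the rate of convergence.

\section{Convergence of the algorithm}
\label{sec:conv}

\subsection{Assumptions}

From now on $\E$ denotes the expectation under the law of the data.
\begin{hypA}\label{A:data}
$\{Y_t\}_{t\in\mathbb Z}$ is the stationary observation process of a model \eqref{eq:model} of degree $n_\star$, with $1\le n_\star\le n$.
\end{hypA}
Its spectral density is $\Phi_\star$, and $\Gamma(j)=\E[Y_{t+j}Y_t']$. A parameter is called \emph{true} if $\Phi_\theta=\Phi_\star$.
\begin{hypA}\label{A:block}
$\tau_k=\lceil ck^a\rceil$ for some $c>0$ and $a>2$.
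\end{hypA}
The last assumption is used only for the unperturbed algorithm.
\begin{hypA}\label{A:rank}
$\Gamma(1)$ has rank $n_\star$.
\end{hypA}
A\ref{A:rank} always holds if $n_\star=1$. It holds for generic models when $p\ge n_\star$.

\subsection{The limiting log-likelihood}

Up to an additive constant, which is also omitted from $\hat\ell_k$, the limiting log-likelihood is
\begin{equation}
\label{eq:ell}
\ell(\theta)=\ell(\Phi_\theta)=-\frac1{4\pi}\int_{-\pi}^{\pi}\big\{\log\det\Phi_\theta+\tr(\Phi_\theta^{-1}\Phi_\star)\big\}\,\mathrm d\omega .
\end{equation}
Let $\ell_\star=\ell(\Phi_\star)$. Then $\ell_\star-\ell(\theta)$ is the relative entropy rate. It vanishes exactly at the true parameters.

\begin{theorem}
\label{th:landscape}
Assume A\ref{A:data}.
\begin{enumerate}[i)]
\item Every stationary point of $\ell$ with $\deg\theta\ge n_\star$ is true.
\item Every local maximum of $\ell$, strict or not, is true.
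\item Under A\ref{A:rank}, the Hessian of $\ell$ has a positive eigenvalue at every stationary point that is not true.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem fails under the usual constraint $\Pi_{12}=0$. Take $n=p=1$ and data from the example of \cite{lcf}, so that $\Gamma(j)=\gamma\phi^j$ for $j\ge1$, with $\gamma>0$. Under the constraint, $\Phi_\theta=\Lambda+2u\sum_{j\ge1}A^j\cos j\omega$ with $u=C^2P\ge0$. At $u=0$,
\[
\partial_u\ell=\Lambda^{-2}\gamma A\phi/(1-A\phi).
\]
Hence every point with $C=0$, $\Lambda=\Gamma(0)$ and $A\phi<0$ is a spurious local maximum of the constrained problem. Estimating $\Pi_{12}$ removes these maxima.
\end{remark}

Part i) has a quantitative form. A \emph{predictor} is a quadruple $\pi=(F,G,C,\Omega)$ with $F$ stable and $\Omega\succ0$. By (F2), each $\theta$ defines one. Run it on the data:
\begin{equation}
\label{eq:pred}
\xi_{t+1}=F\xi_t+GY_t,\qquad \varepsilon_t=Y_t-C\xi_t,\qquad \lambda_t=\sum_{j\ge0}(CF^j)'\Omega^{-1}\varepsilon_{t+j},
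\end{equation}
where $\xi$ is the stationary solution. Set $z_t=(\xi_t,Y_t)$ and
\[
\cP=\E[\xi_t\xi_t'],\qquad \cQ=\sum_{j\ge0}(CF^j)'\Omega^{-1}CF^j .
\]
By (F2) and the Szeg\H o--Kolmogorov formula, $\ell(\theta)=L(\pi)$, where
\[
L(\pi)=-\tfrac12\log\det\Omega-\tfrac12\E[\varepsilon_t'\Omega^{-1}\varepsilon_t].
\]
Differentiation gives
\begin{equation}
\label{eq:grad}
\begin{gathered}
\nabla_{[F,G]}L=\E[\lambda_{t+1}z_t'],\qquad \nabla_CL=\Omega^{-1}\E[\varepsilon_t\xi_t'],\\
\nabla_\Omega L=\tfrac12\Omega^{-1}\big(\E[\varepsilon_t\varepsilon_t']-\Omega\big)\Omega^{-1}.
\end{gathered}
\end{equation}
With $\cQ^{-1/2}$ understood as a pseudo-inverse, we measure the first two gradients by
\[
g=\big\|\cQ^{-1/2}\E[\lambda_{t+1}|z_t]\big\|_2,\qquad h=\big\|\Omega^{-1/2}\E[\varepsilon_t|\xi_t]\big\|_2 .
\]
Let $\sigma$ be the $n_\star$-th largest singular value of $\cQ^{1/2}\cP^{1/2}$.

Finally, let $(F_\star,G_\star,C_\star,\Omega_\star)$ be the true predictor, of dimension $n_\star$. Denote its state by $\zeta_t$ and its innovation by $e_t=Y_t-C_\star\zeta_t$. Choose its basis so that $\E[\zeta_t\zeta_t']=I$. Let $\sigma_\star^2$ be the largest eigenvalue of $\sum_{j\ge0}(C_\star F_\star^j)'\Omega^{-1}C_\star F_\star^j$.

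\begin{proposition}
\label{prop:key}
Assume A\ref{A:data}. For every predictor with $g<\sigma$,
\begin{equation}
\label{eq:key}
\big\|\Omega^{-1/2}(\varepsilon_t-e_t)\big\|_2^2\le h^2+\Big(\frac{\sigma_\star\,g}{\sigma-g}\Big)^2 .
\end{equation}
\end{proposition}

Neither the dimensions nor the stability margin of $F$ appear as factors in \eqref{eq:key}. The quantities $g$, $h$ and $\sigma$ can be estimated from the observations.

\subsection{The limiting EM algorithm}

Draw the whole sequence $Y$ from the law of the data. Then draw $X$ from its smoothing distribution under $\theta$. The resulting process is stationary; we call its law the \emph{completed law}. Let $\bS(\theta)$ be the covariance of $(X_{t+1},Y_t,X_t)$ under this law. As in \cite{cappe,lcf}, the limiting EM map is
\[
\EM(\theta)=\bar\theta(\bS(\theta)).
\]
It maps $\Theta$ into $\Theta$ and does not decrease $\ell$. Its fixed points are the stationary points of $\ell$ (Lemma~\ref{lem:em}). Define
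\[
\ell_-=\sup\{\ell(\theta):\deg\theta<n_\star\}.
\]

\begin{theorem}
\label{th:limiting}
Assume A\ref{A:data} and let $\theta_{k+1}=\EM(\theta_k)$.
\begin{enumerate}[i)]
\item We have $\ell_-<\ell_\star$. The number $\ell_-$ is the largest value of $\ell$ at a fixed point that is not true.
\item If $\{\theta_k\}$ is relatively compact in $\Theta$, it converges to a fixed point. The limit is true as soon as $\ell(\theta_k)>\ell_-$ for some $k$.
\item Assume A\ref{A:rank}. For Lebesgue almost every $\theta_0$, either $\{\theta_k\}$ converges to a true parameter, or it is not relatively compact in $\Theta$.
\end{enumerate}
\end{theorem}

The parameter set is not compact: $\Pi$ may become singular, and eigenvalues of $A$ may approach the unit circle. The next result shows that a small move is enough to escape from any such limit.

\begin{proposition}
\label{prop:boundary}
Assume A\ref{A:data}. Let $\{\theta_j\}$ be any sequence in $\Theta$ with $\ell(\theta_j)\to l\in(-\infty,\ell_\star)$. Then $\{\nm(\bS(\theta_j))\}$ is bounded. Every neighborhood of each of its limit points contains some $\tilde s\in\cS$ with $\ell(\tilde s)>l$.
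\end{proposition}

\subsection{The online algorithm}

\begin{theorem}
\label{th:online}
Assume A\ref{A:data} and A\ref{A:block}. For every $s_0\in\cS$ and every $\eta>0$,
\[
\lim_{k\to\infty}\ell(s_k)=\ell_\star\qquad\text{almost surely.}
\]
\end{theorem}

The radius $\eta$ need not be adapted to the data or to the initial value. In particular, the algorithm never has to jump across the parameter set.

\section{Rate of convergence}
\label{sec:rate}

\begin{theorem}
\label{th:linear}
Assume A\ref{A:data} with $n=n_\star$.
\begin{enumerate}[i)]
\item Let $K$ be a compact subset of $\{\theta\in\Theta:\deg\theta=n\}$. There exist $M<\infty$ and $\kappa<1$ such that, on $K$,
\begin{equation}
\label{eq:PL}
\ell_\star-\ell\le M|\nabla\ell|^2,\qquad \ell_\star-\ell\circ\EM\le\kappa^2(\ell_\star-\ell).
\end{equation}
\item If $\check s_0\in\cS$ and $\ell(\check s_0)>\ell_-$, the sequence $\check s_{k+1}=\ct(\nm(\bS(\check s_k)))$ is well defined. Moreover, $\ell_\star-\ell(\check s_k)$ tends to zero geometrically.
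\end{enumerate}
\end{theorem}

Part ii) uses no perturbation and no compactness assumption. By Theorem~\ref{th:limiting}, a false fixed point of $\EM$ lies exactly at the level $\ell_-$.

\begin{theorem}
\label{th:rate}
Assume A\ref{A:data} with $n=n_\star$, and A\ref{A:block}. For every $s_0\in\cS$, $\eta>0$ and $\delta>0$,
\[
\ell_\star-\ell(s_k)=O\big(k^\delta/\tau_k\big)\qquad\text{almost surely.}
\]
\end{theorem}

The square root of $\ell_\star-\ell$ measures the estimation error. Up to the factor $k^{\delta/2}$, this is the rate $\tau_k^{-1/2}$ that \cite{lcf} obtains for the non-averaged algorithm on the event that it converges to a given attractive point.

\section{Proofs}
\label{sec:proofs}

All variables are jointly Gaussian and centered. Conditional expectations are therefore linear projections, and conditional covariances are deterministic.

\subsection{Proof of Proposition~\ref{prop:key}}

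Let $\mathcal F_t=\sigma(Y_u,u\le t)$. By \eqref{eq:pred}, $\varepsilon_{t+j}+CF^j\xi_t$ is a linear function of $Y_t,\dots,Y_{t+j}$. The conditional means of these observations given $\mathcal F_{t-1}$ are linear in $\zeta_t$. Summing over $j$ gives
\[
\E[\lambda_t|\mathcal F_{t-1}]=O\zeta_t-\cQ\xi_t
\]
for some $n\times n_\star$ matrix $O$. The variable $\xi_{t+1}$ is a function of $z_t$, and $z_t$ is $\mathcal F_t$-measurable. Set
\[
J=\cQ^{-1/2}O,\qquad \tilde\zeta=\E[\zeta_{t+1}|z_t],\qquad r=\cQ^{-1/2}\E[\lambda_{t+1}|z_t].
\]
We obtain
\begin{equation}
\label{eq:identity}
J\tilde\zeta=\cQ^{1/2}\xi_{t+1}+r,\qquad \|r\|_2=g .
\end{equation}

View a random vector $V$ as the operator $u\mapsto\E[Vu]$ on $\mathrm L_2$. The singular values of $\cQ^{1/2}\xi_{t+1}$ are those of $\cQ^{1/2}\cP^{1/2}$. The operator norm of $r$ is at most $g$. That of $\tilde\zeta$ is at most one, because $\Cov(\tilde\zeta)\preceq I$. By \eqref{eq:identity} and Weyl's inequality, the $n_\star$-th singular value of $J$ is at least $\sigma-g$. So $J$ has a left inverse $J^+$ of norm at most $(\sigma-g)^{-1}$, and
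\[
\zeta_{t+1}-J^+\cQ^{1/2}\xi_{t+1}=(\zeta_{t+1}-\tilde\zeta)+J^+r .
\]
The two terms on the right are uncorrelated, since $r$ is a function of $z_t$.

Let $D=\Cov(\zeta_t|\xi_t)$, which does not depend on $t$. The covariance of the left-hand side dominates $D$. Since $\zeta_{t+1}=F_\star\zeta_t+G_\star Y_t$,
\[
\Cov(\zeta_{t+1}-\tilde\zeta)=F_\star\Cov(\zeta_t|z_t)F_\star'\preceq F_\star DF_\star'.
\]
Hence $D\preceq F_\star DF_\star'+\Cov(J^+r)$. As $F_\star$ is stable, iteration gives
\[
D\preceq\sum_{j\ge0}F_\star^j\Cov(J^+r)(F_\star^j)',
\]
and so
\[
\tr(\Omega^{-1}C_\star DC_\star')\le\sigma_\star^2\|J^+r\|_2^2\le\Big(\frac{\sigma_\star g}{\sigma-g}\Big)^2 .
\]
Finally, $\varepsilon_t-e_t=C_\star\zeta_t-C\xi_t$, and $e_t$ is independent of $\xi_t$. This gives the orthogonal decomposition
\[
\varepsilon_t-e_t=\E[\varepsilon_t|\xi_t]+C_\star\big(\zeta_t-\E[\zeta_t|\xi_t]\big),
\]
and \eqref{eq:key} follows. \qed

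\subsection{Proof of Theorem~\ref{th:landscape}}

By Lemma~\ref{lem:coord}, $\ell$ equals $L$ in suitable local coordinates. It is therefore enough to prove the three statements for $L$.

\emph{Proof of i).} The range of $\cP$ is the reachable subspace of $(F,G)$, because $\Phi_\star\succ0$. The kernel of $\cQ$ is the unobservable subspace of $(C,F)$. By (F3), $\cQ^{1/2}\cP^{1/2}$ has rank $\deg\theta$, so $\sigma>0$. At a stationary point, \eqref{eq:grad} gives $g=h=0$ and $\Omega=\E[\varepsilon_t\varepsilon_t']$. Proposition~\ref{prop:key} then gives $\varepsilon_t=e_t$ and $\Omega=\Omega_\star$, that is, $L=\ell_\star$.

\medskip
For the other parts, let $\pi$ be a stationary point with $L(\pi)<\ell_\star$. By i), its degree is less than $n_\star\le n$, so $(F,G,C)$ is not minimal. After a change of basis it has one of the forms
\begin{align}
F&=\begin{pmatrix}F_1&0\\ E&F_2\end{pmatrix},& G&=\begin{pmatrix}G_1\\ G_2\end{pmatrix},& C&=(C_1,\ 0),\label{eq:unobs}\\
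F&=\begin{pmatrix}F_1&E\\ 0&F_2\end{pmatrix},& G&=\begin{pmatrix}G_1\\ 0\end{pmatrix},& C&=(C_1,\ C_2),\label{eq:uncon}
\end{align}
where $F_2$ has size at least one. The residual $\varepsilon$ does not depend on $(E,F_2,G_2)$ in case \eqref{eq:unobs}, nor on $(E,F_2,C_2)$ in case \eqref{eq:uncon}. Call these the \emph{free} blocks. For complex $\mu$ with $|\mu|<1$, set
\[
M_j=\E[\varepsilon_tY_{t-1-j}'],\qquad f(\mu)=\sum_{j\ge0}\mu^jM_j .
\]
The function $f$ is not identically zero. Otherwise $\varepsilon_t$ would be orthogonal to the past, which gives $\varepsilon_t=e_t$ and $L(\pi)=\ell_\star$.

\emph{Proof of ii).} Suppose that $\pi$ is a local maximum. A small change of the free blocks leaves $L$ unchanged, so it yields another local maximum. Thus $\nabla L$ vanishes on an open set of values of the free blocks. It is analytic in these blocks on the connected set where $F_2$ is stable, so it vanishes on that whole set.

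Now choose $E=0$ and $F_2=\mu I$ with $\mu\in(-1,1)$. In case \eqref{eq:unobs}, the second block of $\nabla_CL$ is $\Omega^{-1}f(\mu)G_2'$. In case \eqref{eq:uncon}, the second block of $\nabla_GL$ is $C_2'\Omega^{-1}f(\mu)$. The matrix $G_2$, respectively $C_2$, is arbitrary. Hence $f\equiv0$, a contradiction.

\emph{Proof of iii).} Suppose that the Hessian of $L$ at $\pi$ is negative semidefinite. Consider variations $\dot G$ of the second block of $G$ and $\dot C$ of the second block of $C$. In both cases one of these two variations leaves $L$ constant. The mixed second derivative must therefore vanish. Differentiating \eqref{eq:pred} shows that, in both cases, this means
\[
\sum_{j\ge0}\tr\big(\Omega^{-1}\dot CF_2^j\dot GM_j'\big)=0 .
\]
By bilinearity this also holds for complex $\dot C$ and $\dot G$. Let $F_2v=\mu v$ and $w'v=1$. Taking $\dot G=v\beta'$ and $\dot C=\Omega\alpha w'$ gives $\alpha'f(\mu)\beta=0$ for all vectors $\alpha,\beta$. So $f(\mu)=0$.

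Write $\Gamma(j+1)=C_\star A_\star^jN_\star$ with $A_\star$ stable of size $n_\star$. Write $\varepsilon_t=Y_t-\bar C\bar\xi_t$ for a minimal realization of the predictor, whose dimension is less than $n_\star$. Then
\[
f(\mu)=C_\star(I-\mu A_\star)^{-1}N_\star-\bar C\sum_{j\ge0}\mu^j\,\E[\bar\xi_tY_{t-1-j}'] .
\]
By A\ref{A:rank}, $C_\star$ is injective and $N_\star$ is surjective, so the first term has rank $n_\star$. The second term has smaller rank. Hence $f(\mu)\ne0$, a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:boundary}}

Let $\mathcal K$ be the closure of $\{\nm(\bS(\theta)):\theta\in\Theta\}$. Its points satisfy $\Lambda=\Gamma(0)$ and $\Pi_s(I)\succeq0$, so $\mathcal K$ is compact. We first describe these points.

\begin{lemma}
\label{lem:closure}
Let $s^j=\nm(\bS(\theta_j))\to s=(A,C,N,\Lambda)$, with $\limsup_j\ell(s^j)>-\infty$. In some orthonormal basis,
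\begin{equation}
\label{eq:split}
A=\begin{pmatrix}A_1&0\\0&A_2\end{pmatrix},\qquad C=(C_1,\ 0),\qquad N=\begin{pmatrix}N_1\\0\end{pmatrix},
\end{equation}
with $A_1$ stable and $A_2$ orthogonal; either block may be absent. Define $\Phi_s$ by \eqref{eq:spectrum} from $(A_1,C_1,N_1,\Lambda)$. Then $\Phi_s\succ0$ everywhere, and $\ell(\Phi_s)\ge\limsup_j\ell(s^j)$.
\end{lemma}

\begin{proof}
Since $AA'\preceq I$, the eigenvectors of $A$ with unimodular eigenvalues span a reducing subspace. On it $A$ is orthogonal, and on its complement $A$ is stable.

Let $Av=\mu v$ with $|\mu|=|v|=1$. Consider the completed law of $\theta_j$, in the basis where $X_t$ has covariance $I$, and set $u_t=\bar v'X_t$. Write $s^j=(A^{(j)},C^{(j)},N^{(j)},\Lambda)$. Then $\E|u_t|^2=1$ and $\E[u_{t+1}\bar u_t]=\bar v'A^{(j)}v\to\mu$. Therefore $\|u_{t+1}-\mu u_t\|_2\to0$. By stationarity, for each fixed $m\ge1$,
\[
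C^{(j)}v=\E[Y_t\bar u_t]=\mu^m\,\E[Y_{t-m}\bar u_t]+o(1).
\]
Average this over $m=1,\dots,m_0$. Since $\Phi_\star$ is bounded,
\[
|Cv|\le\Big\|\frac1{m_0}\sum_{m=1}^{m_0}\mu^mY_{t-m}\Big\|_2=O(m_0^{-1/2}).
\]
Thus $Cv=0$. The case $m=1$ then gives $N'v=0$. This proves \eqref{eq:split}.

By \eqref{eq:spectrum}, $\Phi_{s^j}(\omega)\to\Phi_s(\omega)$ except at finitely many $\omega$. In particular $\Phi_s\succeq0$. The integrand in \eqref{eq:ell}, set to $+\infty$ at singular matrices, is lower semicontinuous. It is bounded below by $c\tr\Phi^{-1}-c'$, for constants $c>0$ and $c'$ that depend only on $\Phi_\star$. Fatou's lemma gives the inequality for $\ell(\Phi_s)$, and shows that $\tr\Phi_s^{-1}$ is integrable. Since $\Phi_s$ is Lipschitz in $\omega$, it cannot be singular at any point.
\end{proof}

We now prove the proposition. Let $s$ be a limit point of $\nm(\bS(\theta_j))$. An EM step does not decrease $\ell$, so Lemma~\ref{lem:closure} applies and $\ell(\Phi_s)\ge l$. We move from $s$ into $\cS$ by two small steps that keep the spectral density fixed.

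First replace $A_2$ by $(1-\epsilon)A_2$, and call the result $s'$. By \eqref{eq:split}, $\Phi_{s'}=\Phi_s$ and $\Pi_{s'}(I)\succeq0$. The state matrix is now stable. By (F1) there is $P_1\succ0$ with $\Pi_{s'}(P_1)\succ0$.

The map $P\mapsto\Pi_{s'}(P)$ is affine. So $P=(1-\epsilon')I+\epsilon'P_1$ satisfies $\Pi_{s'}(P)\succ0$ for every $\epsilon'\in(0,1)$. The change of basis $P^{-1/2}$ turns $s'$ into a point $s''\in\cS$ with $\Phi_{s''}=\Phi_s$. Choosing $\epsilon$ small, and then $\epsilon'$ small, makes $s''$ as close to $s$ as we wish.

If $s''$ is true, take $\tilde s=s''$. Otherwise Theorem~\ref{th:landscape}~ii) gives parameters $\theta\in\Theta$ arbitrarily close to $s''$ with $\ell(\theta)>\ell(s'')\ge l$. Take $\tilde s=\nm(Z(\theta))$. It has the same law as $\theta$, and it tends to $s''$ as $\theta\to s''$. \qed

\subsection{Proof of Theorem~\ref{th:limiting}}

\emph{Proof of i).} Every law of degree less than $n_\star$ has a model of dimension $n_\star-1$. If $n_\star=1$, these are the white noises, and the supremum $\ell_-$ is attained. Otherwise take a maximizing sequence of such models and apply one EM step in that dimension. Lemma~\ref{lem:closure}, which holds in any dimension, and (F1) show that the supremum is attained. The maximizer has degree less than $n_\star$, so $\ell_-<\ell_\star$.

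The maximizer is a fixed point of the EM map in its own dimension. Append white states independent of everything else. The completed law is then a product, so we obtain a fixed point of $\EM$ at the level $\ell_-$. By Theorem~\ref{th:landscape}~i), no false fixed point lies higher.

\emph{Proof of ii).} By Lemma~\ref{lem:em}, along a relatively compact orbit,
\[
\ell(\theta_{k+1})-\ell(\theta_k)\ge c\,|\nabla\ell(\theta_k)|\,|\theta_{k+1}-\theta_k|,
\]
and the left-hand side vanishes only if $\theta_{k+1}=\theta_k$. For an analytic function, a sequence with these properties that has a limit point in the domain converges to it \cite[Theorem~3.2]{ama}. The limit is a fixed point by continuity. The last claim follows from i).

\emph{Proof of iii).} We follow the strategy of \cite{lee}, with a modification because $\EM$ is not locally invertible. Use $Z(\theta)$ as coordinates. Then $\Theta$ becomes the convex set $\{S\succ0:S_{11}=S_{33}\}$, and $\EM$ becomes $\bS$. Its range lies in the convex slice $\cV=\{S\in\Theta:S_{22}=\Gamma(0)\}$.

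We first show that the derivative of $\EM:\cV\to\cV$ is invertible at the point $\operatorname{diag}(I,\Gamma(0),I)$. If $C=0$ and $N=0$, then $X$ and $Y$ are independent under the model, and $\EM$ is the identity. Now take $P=I$, $A=0$ and $(C,N)$ small. To first order, the smoothed mean of $X_t$ is $C'\Gamma(0)^{-1}Y_t+N\Gamma(0)^{-1}Y_{t-1}$, and the second moments of $X$ do not change. So the derivative acts on the remaining coordinates by
\[
\begin{pmatrix}C\\N'\end{pmatrix}\mapsto\begin{pmatrix}\Gamma(0)&\Gamma(1)\\ \Gamma(1)'&\Gamma(0)\end{pmatrix}\begin{pmatrix}\Gamma(0)^{-1}C\\ \Gamma(0)^{-1}N'\end{pmatrix}.
\]
This map is invertible, since $(Y_t,Y_{t-1})$ is nondegenerate. By analyticity and connectedness, both $\EM:\cV\to\cV$ and $\EM:\Theta\to\cV$ are submersions almost everywhere. Preimages of null subsets of $\cV$ under these maps are therefore null.

Let $\theta$ be a false fixed point. Let $\mathcal I\succ0$ be minus the Hessian of $q(\cdot,\bS(\theta))$ at $\theta$. Write $\nabla_1$ for the gradient in the first argument. Differentiate the identities
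\[
\nabla_1q(\EM(\theta),\bS(\theta))=0,\qquad \nabla_1q(\theta,\bS(\theta))=\nabla\ell(\theta)
\]
and subtract. This gives $\mathrm D\EM(\theta)=I+\mathcal I^{-1}\nabla^2\ell(\theta)$. This operator is self-adjoint for the scalar product defined by $\mathcal I$. Its eigenvalues are nonnegative by \eqref{eq:minor}. By Theorem~\ref{th:landscape}~iii), the largest one exceeds one. The corresponding eigenspace $E_+$ is tangent to $\cV$, because the whole range of $\mathrm D\EM(\theta)$ is.

Split vectors tangent to $\cV$ orthogonally as $v=v_++v_-$, with $v_+\in E_+$. Take a small closed ball of $\cV$ around $\theta$. If two of its points differ by a vector with $|v_+|\ge|v_-|$, then their images do too, and $|v_+|$ is multiplied by at least a fixed factor greater than one. Hence the closed set of points whose orbit remains in the ball meets each translate of $E_+$ at most once. It is null by Fubini's theorem.

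The interiors of countably many such balls cover the false fixed points. An orbit that converges to one of these points eventually enters one of countably many null sets. So its initial value lies in a null set, and ii) concludes the proof. \qed

\subsection{Proof of Theorem~\ref{th:online}}

Let $\epsilon_k$ be the sum of the suprema over $\Theta_{b_k}$ of $|\widehat S_k-\bS|$ and of $|\hat\ell_k-\ell|$. By Lemma~\ref{lem:block}, A\ref{A:block} and the Borel--Cantelli lemma, almost surely
\begin{equation}
\label{eq:eps}
\epsilon_k=O\big(k^{\delta}\tau_k^{-1/2}\big)\quad\text{for every }\delta>0 .
\end{equation}
In particular $\sum_k\epsilon_k<\infty$. The point $s_{k-1}$ is admissible at step $k$, and centering does not change $\ell$. Therefore
\begin{equation}
\label{eq:select}
\ell(s_k)\ge\ell(s)-2\epsilon_k\quad\text{for every admissible candidate $s$ at step $k$.}
\end{equation}
Take $s=s_{k-1}$ and use $\ell\le\ell_\star$. It follows that $\ell(s_k)$ converges almost surely to a finite limit $l$.

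The matrix $\bS(\theta)_{33}$ dominates the conditional covariance, under $\theta$, of $X_t$ given all other variables. That covariance is $((\Pi^{-1})_{11}+B'\Pi^{-1}B)^{-1}$. So on $\Theta_b$, the norms of $\bS(\theta)$ and $\bS(\theta)_{33}^{-1}$ are bounded by a polynomial in $b$. Since $b_k=O(\log k)$, \eqref{eq:eps} gives
\begin{equation}
\label{eq:close}
\hat s_k-\nm(\bS(s_{k-1}))\to0\qquad\text{almost surely.}
\end{equation}

Consider the countably many closed balls $\mathsf B\subset\cS$ with rational center and rational positive radius. The variable $U_k$ is independent of the data and of the earlier perturbations. When $\mathsf B$ is contained in the ball of radius $\eta$ around $\hat s_k$, the point $\hat s_k+\eta U_k$ therefore falls in $\mathsf B$ with a fixed positive conditional probability. By the conditional Borel--Cantelli lemma, the following holds almost surely for all $\mathsf B$ at once: if this inclusion occurs infinitely often, then $\hat s_k+\eta U_k\in\mathsf B$ infinitely often.

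Fix an outcome with all these properties, and suppose that $l<\ell_\star$. Let $s$ be a limit point of $\nm(\bS(s_{k-1}))$. By Proposition~\ref{prop:boundary} and the continuity of $\ell$ on $\cS$, there is a ball $\mathsf B$ of our family, contained in the ball of radius $\eta/2$ around $s$, with $\min_{\mathsf B}\ell>l$. By \eqref{eq:close}, the inclusion above occurs infinitely often. So $\hat s_k+\eta U_k\in\mathsf B$ infinitely often. All points of the compact set $\mathsf B$ are admissible for large $k$. Then \eqref{eq:select} gives $l\ge\min_{\mathsf B}\ell$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{th:linear}}

Set $\Delta=\Cov(\varepsilon_t-e_t)$. Since $e_t$ is orthogonal to the past, $\E[\varepsilon_t\varepsilon_t']=\Omega_\star+\Delta$, and
\begin{equation}
\label{eq:gap}
2(\ell_\star-\ell)=\tr(\Omega^{-1}\Delta)+\big\{\tr(\Omega^{-1}\Omega_\star)-\log\det(\Omega^{-1}\Omega_\star)-p\big\}.
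\end{equation}

\emph{Proof of i).} On $K$ the predictor is minimal. So $\cQ$, $\cP$ and $\Cov(z_t)$ are uniformly positive definite, $\sigma$ is bounded below, and $\sigma_\star$ is bounded above. By \eqref{eq:grad} and Lemma~\ref{lem:coord}, the quantities $g$, $h$ and $|\Omega-\Omega_\star-\Delta|$ are at most a constant times $|\nabla\ell|$.

Where $g\le\sigma/2$, Proposition~\ref{prop:key} gives $\tr\Delta=O(|\nabla\ell|^2)$. Then $\Omega-\Omega_\star=O(|\nabla\ell|)$, and the term in braces in \eqref{eq:gap} is also $O(|\nabla\ell|^2)$. Where $g>\sigma/2$, $|\nabla\ell|$ is bounded below, while $\ell_\star-\ell$ is bounded above. This proves the first inequality in \eqref{eq:PL}. The second follows because $\ell\circ\EM-\ell\ge c|\nabla\ell|^2$ on $K$, by Lemma~\ref{lem:em}.

\emph{Proof of ii).} Let $\mathcal K_0$ be the closure of $\{\nm(\bS(\theta)):\ell(\theta)\ge\ell(\check s_0)\}$, and let $s\in\mathcal K_0$. By Lemma~\ref{lem:closure}, $\Phi_s\succ0$ and $\ell(\Phi_s)>\ell_-$. If the block $A_2$ were present, or if $(A,N,C)$ were not minimal, (F1) would give a model of dimension less than $n$ with spectral density $\Phi_s$. This contradicts the definition of $\ell_-$.

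So $\mathcal K_0$ is a compact subset of $\cT$, and $\ct(\mathcal K_0)$ is a compact set of parameters of degree $n$. By induction it contains $\check s_k$ for all $k\ge1$. Apply i) to this set. \qed

\subsection{Proof of Theorem~\ref{th:rate}}

By Theorem~\ref{th:online} and \eqref{eq:gap}, $\Omega\to\Omega_\star$ and $\Delta\to0$ along the sequence $\{s_k\}$. Since $\Phi_\star\succ0$, each coefficient $CF^jG$ converges to $C_\star F_\star^jG_\star$. The Hankel matrix of the limit has rank $n$. Hence, for large $k$, the predictor is minimal, and it converges to the true predictor in suitable bases.

In these bases $(A,C,N,\Lambda)$ converges too, because it is a continuous function of the predictor. Indeed $A=F+GC$, $N=AP_0C'+G\Omega$ and $\Lambda=CP_0C'+\Omega$, where $P_0=AP_0A'+G\Omega G'$.

Centering commutes with changes of basis, up to an orthogonal transformation. So the centered versions of the selected points approach the set $\mathcal O$ of centered true parameters, which is compact. They are eventually admissible, and therefore $s_k\to\mathcal O$. Each point of $\mathcal O$ is fixed by $\nm\circ\bS$. By \eqref{eq:close}, $\hat s_k\to\mathcal O$ as well, and $\hat s_k$ is eventually admissible.

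Fix a compact neighborhood $K$ of $\mathcal O$ in $\Theta$, made of parameters of degree $n$. Add to $\epsilon_k$ the supremum over $K$ of $|\nabla(\hat\ell_k-\ell)|$. By Lemma~\ref{lem:block}, \eqref{eq:eps} still holds. Below, $M$ denotes a constant that may change from line to line.

Let $u=(\ell_\star-\ell)^{1/2}$. As the square root of a smooth nonnegative function, $u$ is locally Lipschitz, and $|\nabla\ell|\le Mu$ on $K$. By \eqref{eq:PL}, for large $k$,
\begin{equation}
\label{eq:rec1}
u(\hat s_k)\le\kappa\,u(s_{k-1})+M\epsilon_k .
\end{equation}
By Lemma~\ref{lem:em}, $|\EM(\theta)-\theta|\le Mu(\theta)$ on $K$. Together with \eqref{eq:PL}, this shows that the orbit of any $\theta$ close enough to $\mathcal O$ stays in $K$ and converges to a true parameter within distance $Mu(\theta)$ of $\theta$.

The function $\hat\ell_k-\ell$ depends on $\theta$ only through $\Phi_\theta$. It thus takes the same value at all true parameters. Hence, for $\theta$ and $\tilde\theta$ close to $\mathcal O$,
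\[
\big|(\hat\ell_k-\ell)(\theta)-(\hat\ell_k-\ell)(\tilde\theta)\big|\le M\epsilon_k\{u(\theta)+u(\tilde\theta)\}.
\]
Since $\hat\ell_k(s_k)\ge\hat\ell_k(\hat s_k)$, we get
\[
u(s_k)^2-u(\hat s_k)^2\le M\epsilon_k\{u(s_k)+u(\hat s_k)\},
\]
that is, $u(s_k)\le u(\hat s_k)+M\epsilon_k$. With \eqref{eq:rec1}, this gives $u(s_k)\le\kappa u(s_{k-1})+M\epsilon_k$ for large $k$. The theorem now follows from \eqref{eq:eps}. \qed

\appendix
\section{Technical results}
\label{sec:tech}

\begin{lemma}
\label{lem:coord}
The map $\theta\mapsto(\pi,\Sigma)$ defined by {\rm (F2)} is an analytic local diffeomorphism from $\Theta$ to the space of pairs made of a predictor and a symmetric matrix. In these coordinates $\ell=L(\pi)$, which does not depend on $\Sigma$.
\end{lemma}

\begin{proof}
The derivative of the Riccati equation with respect to $\Sigma$ is $\dot\Sigma\mapsto\dot\Sigma-F\dot\Sigma F'$. It is invertible because $F$ is stable. So the map is analytic, by the implicit function theorem. It has the polynomial left inverse
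\[
A=F+GC,\qquad \Pi=\begin{pmatrix}G\\ I\end{pmatrix}\Omega\begin{pmatrix}G\\ I\end{pmatrix}'+\begin{pmatrix}\Sigma&0\\0&0\end{pmatrix}-B\Sigma B'.
\]
Its derivative is therefore injective. Both spaces have dimension $n^2+2np+\frac{n(n+1)}2+\frac{p(p+1)}2$, so the derivative is invertible.
\end{proof}

We recall the smoothing formulas. Take observations $Y_1,\dots,Y_\tau$ and $X_1\sim\mathcal N(0,\Sigma)$. Let $\hat\xi_t$ and $\hat\lambda_t$ be defined as in \eqref{eq:pred}, but with $\hat\xi_1=0$ and with the sum stopped at time $\tau$. Let $\cQ_t$ be the sum defining $\cQ$, restricted to $0\le j\le\tau-t$. Under $\theta$, the errors $X_t-\hat\xi_t$ have covariance $\Sigma$. Their covariance with the innovation at time $t+j$ is $\Sigma(CF^j)'$. Projecting on the innovations gives the following conditional moments given $Y_{1:\tau}$:
\begin{equation}
\label{eq:smooth}
\begin{gathered}
\widehat X_t=\hat\xi_t+\Sigma\hat\lambda_t,\qquad \Cov_\theta(X_t|Y_{1:\tau})=\Sigma-\Sigma\cQ_t\Sigma,\\
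\Cov_\theta(X_{t+1},X_t|Y_{1:\tau})=(I-\Sigma\cQ_{t+1})F\Sigma .
\end{gathered}
\end{equation}
The same formulas with $\xi_t$, $\lambda_t$ and $\cQ$ describe the completed law.

\begin{lemma}
\label{lem:em}
The map $\EM:\Theta\to\Theta$ is analytic, and $Z(\EM(\theta))=\bS(\theta)$. For all $\theta,\tilde\theta\in\Theta$,
\begin{equation}
\label{eq:minor}
\ell(\tilde\theta)-\ell(\theta)\ge q(\tilde\theta,\bS(\theta))-q(\theta,\bS(\theta)).
\end{equation}
On each compact subset of $\Theta$ there is $c>0$ such that
\[
c|\EM(\theta)-\theta|\le|\nabla\ell(\theta)|\le c^{-1}|\EM(\theta)-\theta|,\qquad \ell(\EM(\theta))-\ell(\theta)\ge c|\EM(\theta)-\theta|^2 .
\]
\end{lemma}

\begin{proof}
Let $S=\bS(\theta)$. It is positive definite, because $\Gamma(0)\succ0$ and $(X_{t+1},X_t)$ is nondegenerate given $Y$. By stationarity, $S_{11}=S_{33}$. So $(B_+,\Pi_+)=\bar\theta(S)$ satisfies
\[
S_{33}-A_+S_{33}A_+'=(\Pi_+)_{11}\succ0 .
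\]
Hence $A_+$ is stable, and the new model has stationary covariance $S$. Analyticity follows from \eqref{eq:smooth} and Lemma~\ref{lem:coord}.

For \eqref{eq:minor}, write the usual EM inequality \cite{dlr} for $\tau$ observations, with the same nondegenerate Gaussian initial law under both parameters. Take expectations, divide by $\tau$, and let $\tau\to\infty$.

Equality holds in \eqref{eq:minor} at $\tilde\theta=\theta$, so $\nabla\ell(\theta)=\nabla_1q(\theta,S)$. With $V=(B_+-B)S_{33}(B_+-B)'$, this reads
\[
\nabla_B\ell=\Pi^{-1}(B_+-B)S_{33},\qquad \nabla_\Pi\ell=\tfrac12\Pi^{-1}(\Pi_++V-\Pi)\Pi^{-1}.
\]
Moreover,
\[
2\{q(\EM(\theta),S)-q(\theta,S)\}=\tr(\Pi^{-1}V)+\tr(\Pi^{-1}\Pi_+)-\log\det(\Pi^{-1}\Pi_+)-(n+p).
\]
The bounds on compact sets follow from these formulas.
\end{proof}

\begin{lemma}
\label{lem:block}
Assume A\ref{A:data}. For each $m\ge1$ there is a constant $M$ such that, for all $b\ge2$ and $k\ge1$,
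\[
\Big(\E\sup_{\theta\in\Theta_b}\big\{|\widehat S_k(\theta)-\bS(\theta)|+|\hat\ell_k(\theta)-\ell(\theta)|\big\}^m\Big)^{1/m}\le Mb^M\tau_k^{-1/2}.
\]
On a fixed compact subset of $\Theta$, the supremum of $|\nabla(\hat\ell_k-\ell)|$ is also $O(\tau_k^{-1/2})$ in $\mathrm L_m$.
\end{lemma}

\begin{proof}
Let $\theta\in\Theta_b$. Since $\Pi$ is a Schur complement of $Z(\theta)$, we have $b^{-1}I\preceq\Pi\preceq bI$. The equations in (F2) can be rewritten as
\[
\Sigma=F\Sigma F'+[I,-G]\,\Pi\,[I,-G]'.
\]
Thus $b^{-1}I\preceq\Sigma\preceq P\preceq bI$ and $F\Sigma F'\preceq(1-b^{-2})\Sigma$. It follows that
\[
\|F^j\|\le b\rho^j,\qquad \rho=(1-b^{-2})^{1/2}.
\]
The norms of $B$, $G$ and $\Omega^{-1}$ are at most $b$.

Consequently $\xi_t$, $\varepsilon_t$ and $\lambda_t$ are linear filters of $Y$, with coefficients at lag $j$ bounded by $Mb^M\rho^{|j|}$. Let $d$ be the distance from $t$ to the nearest end of the half block. The finite-block versions of these variables differ from them by linear filters with coefficients bounded by $Mb^M\rho^{(d+|j|)/2}$. The covariances in \eqref{eq:smooth} differ from their limits by at most $Mb^M\rho^d$. These bounds are uniform on $\Theta_b$. Since $(1-\rho^{1/2})^{-1}=O(b^2)$, the edge effects contribute at most $Mb^M/\tau_k$ in $\mathrm L_m$.

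The remaining error is bounded, uniformly in $\theta\in\Theta_b$, by
\[
Mb^M\sum_{i,j\in\mathbb Z}\rho^{|i|+|j|}\Big|\frac1{\tau_k}\sum_tY_{t+i}Y_{t+j}'-\Gamma(i-j)\Big|,
\]
where $t$ runs over the half block. The process $Y$ is Gaussian with summable covariances. By Isserlis' formula, each centered average has variance $O(1/\tau_k)$, uniformly in $i$ and $j$. The moments of a Gaussian quadratic form are equivalent, so its $\mathrm L_m$ norm is $O(\tau_k^{-1/2})$. Summing over $i$ and $j$ proves the first claim.

On a fixed compact set, the derivatives of the filter coefficients with respect to $\theta$ also decay geometrically. The same argument then gives the second claim.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ama} P.-A. Absil, R. Mahony and B. Andrews. Convergence of the iterates of descent methods for analytic cost functions. \emph{SIAM J. Optim.}, 16:531--547, 2005.
\bibitem{am} B.D.O. Anderson and J.B. Moore. \emph{Optimal Filtering}. Prentice-Hall, 1979.
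\bibitem{as} K.J. \AA str\"om and T. S\"oderstr\"om. Uniqueness of the maximum likelihood estimates of the parameters of an ARMA model. \emph{IEEE Trans. Automat. Control}, 19:769--773, 1974.
\bibitem{bco} L. Baratchart, M. Cardelli and M. Olivi. Identification and rational $L^2$ approximation: a gradient algorithm. \emph{Automatica}, 27:413--417, 1991.
\bibitem{bh} D.S. Bernstein and D.C. Hyland. The optimal projection equations for reduced-order state estimation. \emph{IEEE Trans. Automat. Control}, 30:583--585, 1985.
\bibitem{cappe} O. Capp\'e. Online EM algorithm for hidden Markov models. \emph{J. Comput. Graph. Statist.}, 20:728--749, 2011.
\bibitem{cm} O. Capp\'e and E. Moulines. On-line expectation-maximization algorithm for latent data models. \emph{J. Roy. Statist. Soc. B}, 71:593--613, 2009.
\bibitem{dtz} C. Daskalakis, C. Tzamos and M. Zampetakis. Ten steps of EM suffice for mixtures of two Gaussians. In \emph{COLT}, 2017.
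\bibitem{dlr} A.P. Dempster, N.M. Laird and D.B. Rubin. Maximum likelihood from incomplete data via the EM algorithm. \emph{J. Roy. Statist. Soc. B}, 39:1--38, 1977.
\bibitem{ek} R.J. Elliott and V. Krishnamurthy. New finite-dimensional filters for parameter estimation of discrete-time linear Gaussian models. \emph{IEEE Trans. Automat. Control}, 44:938--951, 1999.
\bibitem{fa} K. Fukumizu and S. Amari. Local minima and plateaus in hierarchical structures of multilayer perceptrons. \emph{Neural Networks}, 13:317--327, 2000.
\bibitem{gn} S. Gibson and B. Ninness. Robust maximum-likelihood estimation of multivariable dynamic systems. \emph{Automatica}, 41:1667--1682, 2005.
\bibitem{hmr} M. Hardt, T. Ma and B. Recht. Gradient descent learns linear dynamical systems. \emph{J. Mach. Learn. Res.}, 19, 2018.
\bibitem{jin} C. Jin, Y. Zhang, S. Balakrishnan, M.J. Wainwright and M.I. Jordan. Local maxima in the likelihood of Gaussian mixture models: structural results and algorithmic consequences. In \emph{NIPS}, 2016.
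\bibitem{lcf} S. Le Corff and G. Fort. Online Expectation Maximization based algorithms for inference in hidden Markov models. \emph{Electron. J. Stat.}, 7:763--792, 2013. arXiv:1108.3968.
\bibitem{lee} J.D. Lee, I. Panageas, G. Piliouras, M. Simchowitz, M.I. Jordan and B. Recht. First-order methods almost always avoid strict saddle points. \emph{Math. Program.}, 176:311--337, 2019.
\bibitem{lp} A. Lindquist and G. Picci. \emph{Linear Stochastic Systems}. Springer, 2015.
\bibitem{md} G. Mongillo and S. Den\`eve. Online learning with hidden Markov models. \emph{Neural Comput.}, 20:1706--1716, 2008.
\bibitem{rantzer} A. Rantzer. On the Kalman--Yakubovich--Popov lemma. \emph{Systems Control Lett.}, 28:7--10, 1996.
\bibitem{ss} R.H. Shumway and D.S. Stoffer. An approach to time series smoothing and forecasting using the EM algorithm. \emph{J. Time Ser. Anal.}, 3:253--264, 1982.
\bibitem{sw} F.J. Solis and R.J.-B. Wets. Minimization by random search techniques. \emph{Math. Oper. Res.}, 6:19--30, 1981.
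\bibitem{stoica} P. Stoica and T. S\"oderstr\"om. Uniqueness of prediction error estimates of multivariable moving average models. \emph{Automatica}, 18:617--620, 1982.
\bibitem{tadic} V.B. Tadi\'c. Analyticity, convergence, and convergence rate of recursive maximum-likelihood estimation in hidden Markov models. \emph{IEEE Trans. Inform. Theory}, 56:6406--6432, 2010.
\bibitem{tzl} Y. Tang, Y. Zheng and N. Li. Analysis of the optimization landscape of linear quadratic Gaussian (LQG) control. \emph{Math. Program.}, 202:399--444, 2023.
\bibitem{umen} J. Umenberger, M. Simchowitz, J.C. Perdomo, K. Zhang and R. Tedrake. Globally convergent policy search for output estimation. In \emph{NeurIPS}, 2022.
\bibitem{xhm} J. Xu, D. Hsu and A. Maleki. Global analysis of expectation maximization for mixtures of two Gaussians. In \emph{NIPS}, 2016.
\bibitem{ybw} F. Yang, S. Balakrishnan and M.J. Wainwright. Statistical and computational guarantees for the Baum--Welch algorithm. \emph{J. Mach. Learn. Res.}, 18, 2017.
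\bibitem{zsfl} Y. Zheng, Y. Sun, M. Fazel and N. Li. Escaping high-order saddles in policy optimization for linear quadratic Gaussian (LQG) control. In \emph{IEEE Conference on Decision and Control}, 2022.
\end{thebibliography}

\end{document}
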